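\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}

\DeclareMathOperator{\tin}{t-in}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}

\begin{document}

\title[Lifting Points by Substitution]{Lifting points in a tropical variety by substitution and eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
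\keywords{Tropical geometry, Puiseux series, commuting matrices.}

\begin{abstract}
We give a short elementary proof that every rational point of a tropical variety, defined by initial ideals, comes from a Puiseux-valued point of the algebraic variety. Some of the rescaled coordinates of the lift are set equal to constants, and the others are eigenvalues of commuting matrices of power series. Beyond linear algebra the proof uses only Hilbert's Basis Theorem, the Nullstellensatz and the Newton--Puiseux Theorem. It also yields an algorithm which computes the lift to any order.
\end{abstract}

\maketitle

\section{Introduction}

Tropical geometry studies an algebraic variety through a polyhedral set attached to it. For an ideal $J$ of polynomials over the field of Puiseux series this set has two descriptions. One may collect the weights $\omega$ for which the $t$-initial ideal of $J$ contains no monomial, or one may take the negated valuations of the zeros of $J$ in the torus. The main theorem of Jensen, Markwig and Markwig \cite[Theorem 2.13]{JMM08} says that both give the same rational points. This note contains a simpler proof of that theorem (see Theorem \ref{thm:main}).

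For a principal ideal the result is due to Kapranov (see \cite{EKL06}). The argument for general ideals in \cite{SS04} has a gap, and the later proofs are mainly of three kinds. Katz \cite[Lemma 4.15]{Kat09} and the authors of \cite{JMM08} cut the variety down to dimension zero, and use dimension theory over a discrete valuation ring to see that $\omega$ survives. Payne \cite{Pay09} and Maclagan and Sturmfels \cite[Section 3.2]{MS15} project onto a hypersurface, and use the polyhedral structure and the dimension of the tropical variety to choose the projection. Draisma \cite[Theorem 4.2]{Dra08} deduces the result from the surjectivity of the reduction map of an affinoid algebra, which is itself a lifting theorem (see also \cite[Section 4]{Gub13}). Several of these works go beyond Theorem \ref{thm:main}: they prescribe the leading coefficients of the lift, allow other valued fields, or show that the lifts are dense. We do not treat these refinements.

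We follow the plan of \cite{Kat09} and \cite{JMM08} in cutting by hyperplanes, but we look only at the initial ideal and never compare its dimension with that of $J$. Suppose that a coordinate is transcendental modulo the initial ideal in the Laurent polynomial ring. Multiplication by it has only finitely many eigenvalues, so it takes a value which is not an eigenvalue, and this value can be substituted for it without losing $\omega$. When no such coordinate is left, the coordinates act as commuting invertible matrices of power series, and a common eigenvector gives the lift. The argument applies to an arbitrary ideal as it is given. It needs no prime or primary decomposition, dimension theory, normalisation, Gr\"obner complex or affinoid algebra, and no separate treatment of hypersurfaces.

The ingredients have precedents. Cutting a flat family by a non-zero divisor of a fibre is how Grothendieck constructs quasi-sections \cite[17.16.1--2]{EGA}, and the statement of Theorem \ref{thm:lifting} is well known in that context. There the equations come from a system of parameters at a Cohen--Macaulay point. In tropical geometry the closest argument is that of Stepanov \cite[Section 3]{Ste13}, who cuts by a non-zero divisor modulo the initial ideal and finds his equation using the local Gr\"obner fan and the equidimensionality of that ideal. Hofmann and Ren \cite{HR18} use affine hyperplanes to compute tropical points. Lemma \ref{lem:finite} joins the usual proof of Nakayama's Lemma over a complete ring \cite[Theorem 8.4]{Mat86} to the classical eigenvalue method for polynomial systems \cite[Chapter 2, \S4]{CLO05}. What we add is the observation that the eigenvalue count of Lemma \ref{lem:constant} always supplies a cut until Lemma \ref{lem:finite} applies, so that none of the supporting theory is needed.

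Section \ref{sec:notation} fixes the notation, states the theorem and proves its easy direction. Section \ref{sec:finite} treats the case which ends the induction, and Section \ref{sec:reduction} completes the proof. In Section \ref{sec:computing}, on which the proof does not depend, we derive an algorithm.

\section{Notation and the Main Theorem}\label{sec:notation}

Throughout, $K$ is an algebraically closed field of characteristic zero and $\ux=(x_1,\ldots,x_n)$. Algebras, other than matrix algebras, are commutative with $1$.

\begin{definition}
The field of \emph{Puiseux series} is
\[
 L=K\{\{t\}\}=\bigcup_{N\geq 1}K\big(\big(t^{1/N}\big)\big).
\]
The \emph{valuation} $\val(c)$ of $c\in L$ is the least exponent occurring in $c$, with $\val(0)=\infty$. We apply it to vectors coordinate-wise, and we set $\cO=\{c\in L\mid \val(c)\geq 0\}$.
\end{definition}

\begin{definition}
For $\omega\in\R^n$ give $t^\beta\ux^\alpha$ the weight $-\beta+\omega\cdot\alpha$. The \emph{$t$-initial form} $\tin_\omega(f)\in K[\ux]$ of $0\neq f\in L[\ux]$ is the sum of the terms of $f$ of largest weight, evaluated at $t=1$. For an ideal $J\unlhd L[\ux]$ we write $V(J)\subseteq L^n$ for its zero set and put
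\begin{align*}
 \tin_\omega(J)&=\langle \tin_\omega(f)\mid 0\neq f\in J\rangle\unlhd K[\ux],\\
 \Trop(J)&=\{\omega\in\R^n\mid \tin_\omega(J)\text{ contains no monomial}\}.
\end{align*}
\end{definition}

\begin{remark}\label{rem:y}
For $\omega\in\Q^n$ we use the rescaled coordinates $y_i=t^{\omega_i}x_i$, so that $L[\ux]=L[\uy]$ and $t^\beta\uy^\alpha$ has weight $-\beta$. Every $f\neq 0$ can be written as $f=t^q g(\uy)$, where $q\in\Q$ and $g$ is a polynomial over $\cO$ with $g_{|t=0}\neq0$. Then
\[
 \tin_\omega(f)=g_{|t=0}(\ux).
\]
\end{remark}

\begin{theorem}\label{thm:main}
For every ideal $J\unlhd L[\ux]$ and every $\omega\in\Q^n$,
\[
 \omega\in\Trop(J)
 \quad\Longleftrightarrow\quad
 \exists\;p\in V(J):\;-\val(p)=\omega.
\]
\end{theorem}

One direction has a standard proof, which we include for completeness.

\begin{proposition}\label{prop:easy}
If $p\in V(J)$ and $-\val(p)=\omega\in\Q^n$, then $\omega\in\Trop(J)$.
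\end{proposition}

\begin{proof}
Let $u_i\in K^*$ be the constant term of $t^{\omega_i}p_i$. For $0\neq f\in J$ write $f=t^qg(\uy)$ as in Remark \ref{rem:y}. Setting $t=0$ in $g(t^{\omega_1}p_1,\ldots,t^{\omega_n}p_n)=0$ gives $\tin_\omega(f)(u)=0$. So all of $\tin_\omega(J)$ vanishes at $u$, whereas no monomial does.
\end{proof}

For the other direction we quote three classical theorems (see \cite{Eis95}).
\begin{itemize}
\item \emph{Basis Theorem.} A finitely generated $K$-algebra is noetherian.
\item \emph{Nullstellensatz.} If $C$ is a finitely generated $K$-algebra and $h\in C$ is not nilpotent, there is a $K$-algebra homomorphism $\psi:C\to K$ with $\psi(h)\neq0$.
\item \emph{Newton--Puiseux Theorem.} The field $L$ is algebraically closed.
\end{itemize}

\begin{notation}
Given $N\geq1$ we write $s=t^{1/N}$ and $R=K[[s]]\subset\cO$. The \emph{special fibre} of an $R$-algebra $B$ is the $K$-algebra $\overline B=B/sB$, and $\overline b$ denotes the class of $b\in B$. Note that $\overline B\neq0$ if and only if $s$ is not a unit in $B$.
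\end{notation}

\section{Lifting from a Zero-Dimensional Special Fibre}\label{sec:finite}

In this section we find a point with values in $\cO$ when the special fibre is a finite dimensional vector space.

\begin{lemma}\label{lem:finite}
Let $B$ be an $R$-algebra in which $s$ is neither a unit nor a zero divisor. If $\dim_K\overline B<\infty$, then there is an $R$-algebra homomorphism $\varphi:B\to\cO$.
\end{lemma}

\begin{proof}
Choose $e_1,\ldots,e_r\in B$ whose classes form a basis of $\overline B$; here $r\geq1$. Let $D=\bigcap_{k\geq 0} s^kB$. We claim that the $e_j$ give an $R$-basis of $B/D$.

Every $b\in B$ has the form
\begin{equation}\label{eq:division}
 b=c_1e_1+\ldots+c_re_r+s\,b'\qquad\text{with } c_j\in K,\ b'\in B.
\end{equation}
Applying this to $b'$, and so on, produces power series $\lambda_j\in R$ such that $b-\sum_j\lambda_je_j\in s^kB$ for all $k$. Thus the $e_j$ generate $B/D$. Suppose that $\sum_j\lambda_je_j\in D$ with $\lambda_j\in R$ not all zero, and write $\lambda_j=s^k\mu_j$ with $\mu_j\in R$ and $k$ as large as possible. Cancelling $s^k$ in $s^k\sum_j\mu_je_j\in s^{k+1}B$ gives the non-trivial relation $\sum_j\mu_j(0)\,\overline{e_j}=0$. This contradiction proves the claim.

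Let $M_b\in\Mat_r(R)$ be the matrix of multiplication by $b$ on $B/D$. These matrices commute and $L$ is algebraically closed, so they have a common eigenvector $0\neq v\in L^r$. The equations
\[
 M_b\,v=\varphi(b)\,v
\]
define an $R$-algebra homomorphism $\varphi:B\to L$. Dividing $v$ by an entry of least valuation, we may assume that $v\in\cO^r$ and $v_j=1$ for some $j$. Then $\varphi(b)=(M_bv)_j\in\cO$.
\end{proof}

\begin{example}
The ideal $I=\langle sy_1-1\rangle\cdot\langle y_1-1,y_2-1\rangle$ defines the union of a line and a point. By the Chinese Remainder Theorem
\[
 B=R[y_1^{\pm1},y_2^{\pm1}]/I\cong K((s))[y_2^{\pm1}]\times R .
\]
Here $\overline B=K$, and $D$ is the first factor. Passing to $B/D$ thus discards the line, which has no point of valuation zero. This is why we need not know the dimension or the components of the variety.
\end{example}

\section{Reduction to a Zero-Dimensional Special Fibre}\label{sec:reduction}

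We reach the situation of Lemma \ref{lem:finite} by substituting constants for generators. The next lemma provides the constants.

\begin{lemma}\label{lem:constant}
Let $C$ be a finitely generated $K$-algebra and let $c\in C$ be transcendental over $K$, that is, not a root of any non-zero polynomial over $K$. Then there is an $a\in K$ such that $c-a$ is neither a unit nor a zero divisor.
\end{lemma}

\begin{proof}
The eigenspaces $E_a=\{v\in C\mid cv=av\}$, $a\in K$, are ideals of $C$, and their sum is direct. As $C$ is noetherian, the set $S=\{a\in K\mid E_a\neq0\}$ is finite. Since $c$ is transcendental, $h=\prod_{a\in S}(c-a)$ is not nilpotent. Choose a $K$-algebra homomorphism $\psi:C\to K$ with $\psi(h)\neq0$ and put $a=\psi(c)$. Then $c-a$ is not a unit because $\psi(c-a)=0$, and it is not a zero divisor because $a\notin S$.
\end{proof}

\begin{theorem}[Lifting Lemma]\label{thm:lifting}
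Let $B$ be a finitely generated $R$-algebra in which $s$ is neither a unit nor a zero divisor. Then there is an $R$-algebra homomorphism $\varphi:B\to\cO$.
\end{theorem}

\begin{proof}
We use induction on the number of generators. If the classes of all generators in $\overline B$ are algebraic over $K$, in particular if there are no generators, then $\dim_K\overline B<\infty$ and Lemma \ref{lem:finite} applies.

Otherwise Lemma \ref{lem:constant} gives a generator $b$ and an $a\in K$ such that $\overline b-a$ is neither a unit nor a zero divisor in $\overline B$. The algebra $B'=B/\langle b-a\rangle$ needs one generator less. In it $s$ is not a unit, since $\overline{B'}=\overline B/\langle\overline b-a\rangle\neq0$. To see that $s$ is not a zero divisor in $B'$, let
\[
 su=(b-a)v\qquad\text{with } u,v\in B.
\]
Then $(\overline b-a)\overline v=0$, so $v=sw$ for some $w\in B$, and cancelling $s$ gives $u=(b-a)w$. By induction there is a homomorphism $B'\to\cO$, which we compose with $B\to B'$.
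\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:easy} it remains to lift a given $\omega\in\Trop(J)\cap\Q^n$. Write generators $f_1,\ldots,f_k$ of $J$ in the coordinates $y_i=t^{\omega_i}x_i$. After multiplying them by a power of $t$ and choosing a suitable $N$, we have $f_1,\ldots,f_k\in R[\uy]$. Put
\begin{equation}\label{eq:B}
 B=R[y_1^{\pm1},\ldots,y_n^{\pm1}]/I,\qquad
 I=\{f\mid s^lf\in\langle f_1,\ldots,f_k\rangle\text{ for some }l\geq0\}.
\end{equation}
By construction $s$ is not a zero divisor in $B$. If it were a unit, then $1-sg\in I$ for some Laurent polynomial $g$ over $R$. Clearing denominators would give an $\alpha\in\N^n$ with $\uy^\alpha g\in R[\uy]$ and $\uy^\alpha-s\,\uy^\alpha g\in J$. By Remark \ref{rem:y} this polynomial has $t$-initial form $\ux^\alpha$, contrary to $\omega\in\Trop(J)$.

Hence Theorem \ref{thm:lifting} yields $\varphi:B\to\cO$. Both $\varphi(y_i)$ and its inverse $\varphi(y_i^{-1})$ lie in $\cO$, so $\val(\varphi(y_i))=0$. The point $p$ with coordinates $p_i=t^{-\omega_i}\varphi(y_i)$ therefore satisfies $-\val(p)=\omega$. The value of $f_j$ at $p$ is $\varphi(f_j)=0$, so $p\in V(J)$.
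\end{proof}

\begin{example}
Let $J=\langle (x_1-1)(x_2-1)^2-t\rangle$ and $\omega=(0,0)$, so that $\uy=\ux$ and we may take $s=t$. Then
\[
 \overline B=K[x_1^{\pm1},x_2^{\pm1}]/\langle (x_1-1)(x_2-1)^2\rangle.
\]
The class of $x_1-a$ is a unit for $a=0$ and a zero divisor for $a=1$, and indeed no lift of $\omega$ has first coordinate $0$ or $1$. The choice $a=2$ is allowed. After this substitution, multiplication by $x_2$ in the basis $1,\,x_2-1$ has the matrix $\left(\begin{smallmatrix}1&t\\1&1\end{smallmatrix}\right)$. Its eigenvalues give the lifts $p=(2,\,1\pm t^{1/2})$.
\end{example}

\begin{remark}
Over an arbitrary field $K$ the same method gives a lift over the algebraic closure $\overline L$ with an extension of the valuation, as in \cite[Remark 2.15]{JMM08}. In Lemma \ref{lem:finite} take $v\in\overline L^{\,r}$. In Lemma \ref{lem:constant} replace the $E_a$ by the annihilators of the elements $q(c)$, for $q$ monic and irreducible over $K$, and let $\psi$ take values in an algebraic closure of $K$. If $q$ is the minimal polynomial of $\psi(c)$, then $q(c)$ is neither a unit nor a zero divisor. In Theorem \ref{thm:lifting} pass to $B/\langle q(b)\rangle$ and use induction on the number of generators with transcendental class.
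\end{remark}

\section{Computing a Lift}\label{sec:computing}

The proof in \cite{JMM08} is constructive, and we now show that ours is too. Assume that $K$ is a computable field, for instance $\overline\Q$, and that the generators of $J$ are polynomials in a root of $t$ and in $\ux$. The only new issue is that the matrices are known to finite precision, so that one has to decide which approximate eigenvalues belong together. We use the determinant of a generic linear combination, as in the classical $u$-resultant. No claim is made about efficiency.

\begin{algorithm}[Lifting by Substitution]\mbox{}

\noindent\textsc{Input:} generators of $J$ as above, $\omega\in\Trop(J)\cap\Q^n$, and an integer $m\geq1$.

\noindent\textsc{Output:} a vector $\tilde p\in L^n$ of finite sums such that some $p\in V(J)$ with $-\val(p)=\omega$ satisfies $\val(p_i-\tilde p_i)\geq m-\omega_i$ for all $i$.

\noindent\textsc{Instructions:}
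\begin{enumerate}
\item Compute the presentation \eqref{eq:B} of $B$.
\item WHILE some $b\in\{y_1^{\pm1},\ldots,y_n^{\pm1}\}$ has transcendental class in $\overline B$ DO: search $K$ for an $a$ such that $\overline b-a$ is neither a unit nor a zero divisor, and set $B:=B/\langle b-a\rangle$.
\item Set $r:=\dim_K\overline B$. Compute the truncations $A_i$ modulo $t^{r^2m}$ of the matrices $M_{y_i}$ by iterating \eqref{eq:division}.
\item With the Newton--Puiseux algorithm in one variable, compute the set $Z_i$ of eigenvalues of $A_i$, truncated modulo $t^{rm}$.
\item Find $z\in Z_1\times\ldots\times Z_n$ such that all coefficients of
\[
 \det\Big(\sum_{i=1}^nT_i\,(A_i-z_i\cdot\mathrm{id})\Big)\in\cO[T_1,\ldots,T_n]
\]
have valuation at least $rm$.
\item RETURN $\tilde p:=(t^{-\omega_1}z_1,\ldots,t^{-\omega_n}z_n)$.
\end{enumerate}
\end{algorithm}

\begin{proof}
Since $R$ is flat over $K[s]$, the saturation in \eqref{eq:B} can be computed over $K[s]$. This saturation, the tests in Step 2 and the division \eqref{eq:division}, with monomials as the $e_j$, are standard Gr\"obner basis computations over $K$. By the proof of Theorem \ref{thm:lifting}, Step 2 terminates with an algebra to which Lemma \ref{lem:finite} applies.

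Triangularise the commuting matrices $M_b$ simultaneously over $L$. Eigenvalues of matrices over $R$ lie in $\cO$, so $Z_i\subset\cO$ and the diagonal entries define $R$-algebra homomorphisms $\varphi_1,\ldots,\varphi_r:B\to\cO$. Each of these gives a lift of $\omega$, as in the proof of Theorem \ref{thm:main}. The outcome of the test in Step 5 is unchanged if $A_i$ is replaced by $M_{y_i}$, and the determinant then becomes $\prod_j\sum_iT_i\,(\varphi_j(y_i)-z_i)$. By Gauss's Lemma the least valuation of its coefficients is
\[
 \delta_1+\ldots+\delta_r,\qquad\text{where }\;
 \delta_j=\min_i\val\big(\varphi_j(y_i)-z_i\big)\geq0 .
\]
If $z$ passes the test, then $\delta_j\geq m$ for some $j$, and the output is correct.

It remains to see that some $z$ passes. The characteristic polynomial of $A_i$ is monic of degree $r$, and its value at $\varphi_1(y_i)$ has valuation at least $r^2m$. So one of its roots agrees with $\varphi_1(y_i)$ modulo $t^{rm}$. For the truncations $z_i$ of these roots we have $\delta_1\geq rm$.
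\end{proof}

\end{document}
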